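\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,times}

\newcommand{\CWP}{\mathsf{CWP}}
\newcommand{\PIT}{\mathsf{PIT}^{\mathsf{pow}}}
\newcommand{\DET}{\mathsf{DET}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\coRNC}{\mathsf{coRNC}}
\newcommand{\coRP}{\mathsf{coRP}}
\newcommand{\Ptime}{\mathsf{P}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\CL}{\mathsf{C}_=\mathsf{L}}
\newcommand{\coMod}[1]{\mathsf{coMod}_{#1}\mathsf{L}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\rhs}{\mathsf{rhs}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\UT}{\mathsf{UT}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Evaluating Circuits over Solvable Matrix Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We classify finitely generated linear groups by the parallel complexity of
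their compressed word problem, that is, of circuit evaluation. K\"onig and
Lohrey placed this problem in $\DET\subseteq\NC^2$ for nilpotent groups. We show
that it lies in $\DET/\poly$ for every finitely generated solvable linear group,
and hence for all polycyclic and all finitely generated metabelian groups. The
advice can be sampled in polynomial time. Unless $\Ptime\subseteq\NC/\poly$, no
other linear group has such a bound. In positive characteristic no advice is
needed: the problem is in $\coRNC^2$, and for solvable groups that are not
virtually nilpotent it is equivalent to identity testing for skew circuits with
big powers. For every nilpotent group we sharpen the $\DET$ bound to a
completeness result.
\end{abstract}

\section{Introduction}

The difficulty of evaluating a circuit depends on the algebraic structure in
which its gates compute. Over a polynomial ring, the question whether the output
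is zero is \emph{polynomial identity testing}. It belongs to $\coRP$ \cite{IM83},
and no deterministic polynomial time algorithm is known even for skew circuits.
Over a finite group there is a dichotomy, due to Beaudry, McKenzie, P\'eladeau
and Th\'erien \cite{BMPT97}: circuit evaluation is in $\DET\subseteq\NC^2$ for
solvable groups and $\Ptime$-complete for all others.

For a finitely generated (f.g.) group $G$, circuit evaluation is called the
\emph{compressed word problem} $\CWP(G)$; see the monograph \cite{Loh14}. It is in
$\coRP$ for all f.g.\ linear groups \cite{Loh14} and $\Ptime$-complete for free
groups of rank at least two \cite{Loh06}. Bartholdi, Figelius, Lohrey and Wei\ss\
\cite{BFLW22} proved $\Ptime$-hardness for a large class of non-solvable groups.

Less is known on the solvable side. The main theorem of K\"onig and Lohrey
\cite{KL15} says that $\CWP(G)\in\DET$ for every f.g.\ nilpotent group $G$, with
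$\CL$-completeness if $G\ne1$ is torsion-free. They also found a polycyclic
group whose compressed word problem is at least as hard as identity testing for
skew circuits. In \cite{KLpow} they proved that identity testing over $\Z$ and
$\F_p$ is in $\coRNC^2$ for \emph{powerful} skew circuits, whose inputs may be
powers with binary exponents (see \cite{BPSW21} for another algorithm). They
deduced the same bound for wreath products $A\wr\Z^l$, where $A$ is a finite
direct product of copies of $\Z$ and of groups of prime order. For polycyclic,
metabelian or solvable linear groups in general we know of no earlier bound
besides $\coRP$. For the Baumslag--Solitar groups $\mathsf{BS}(1,q)$ this state of
affairs is recorded in \cite{GLZ20}. In particular, $\Ptime$-hardness remained a
possibility for these groups.

This paper extends the dichotomy of \cite{BMPT97} from finite groups to all f.g.\
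linear groups. In Section~\ref{sec-solvable} we prove that
\[
  \CWP(G)\in\DET/\poly\quad\text{for every f.g.\ solvable linear group } G
\]
(Theorem~\ref{thm-main}). So the problem has Boolean circuits of polynomial size
and depth $O(\log^2n)$. A randomized polynomial time algorithm that is given only
$n$ constructs them. The bound applies to all polycyclic groups and all f.g.\
metabelian groups.

In Section~\ref{sec-uniform} we remove the advice in positive characteristic.
There $\CWP(G)$ reduces deterministically to identity testing for powerful skew
circuits, and so it lies in uniform $\coRNC^2$ (Theorem~\ref{thm-charp}). In
characteristic zero we can do this only under a condition on the eigenvalues.
Whether $\CWP(G)\in\coRNC$ for all polycyclic groups, or for $\mathsf{BS}(1,2)$,
is left open. In Section~\ref{sec-nilpotent} we return to the groups of
\cite{KL15} and find, for each f.g.\ nilpotent group, a subclass of $\DET$ for
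which its compressed word problem is complete (Theorem~\ref{thm-nilpotent}).

Section~\ref{sec-lower} contains lower bounds. Identity testing for powerful skew
circuits reduces to $\CWP(G)$ for \emph{every} f.g.\ solvable linear group that is
not virtually nilpotent (Theorem~\ref{thm-hard}). Thus a uniform deterministic
$\NC$ bound for even one such group would derandomize identity testing for skew
circuits. Non-solvable linear groups are $\Ptime$-hard by the method of
\cite{BFLW22}, which completes the classification
(Corollary~\ref{cor-classification}).

Several ingredients come from earlier work. Passing to triangular matrices and
clearing denominators follows Waack \cite{Waa91} and the appendix of \cite{KL15}.
The induction over superdiagonals is used in \cite{KL15} for unitriangular
matrices. Random specialization is from \cite{IM83}, and fixing the random choices
is Adleman's argument \cite{Adl78}. Precomputed repeated squares also serve to
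parallelize Shor's algorithm \cite{CW00}, and fast powering by means of the
Frobenius map goes back to Fich and Tompa \cite{FT88}.

\section{Branching programs}

We work with the branching program form of powerful skew circuits. The two models
can be translated into each other in logspace \cite{KLpow}. Directed acyclic
graphs (dags) may have parallel edges and are always listed in topological order.

A \emph{term} is an expression $c\,z_1^{e_1}\cdots z_k^{e_k}$, where $c\in\Z$ and
$e_1,\dots,e_k\in\mathbb N$ are written in binary. A \emph{powerful branching
program} (PBP) is a dag with distinguished nodes $s$ and $t$ whose edges are
labelled with terms. It computes the sum, over all paths from $s$ to $t$, of the
product of the labels on the path. Sums and products of PBPs are obtained by
parallel and series composition. To \emph{insert} a PBP from a node $u$ to a node
$v$ means to take a fresh copy of it and to add edges $u\to s$ and $t\to v$ with
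label $1$.

For $R=\Z$ or $R=\Z_m$, the problem $\PIT(R)$ asks whether a given PBP computes
the zero polynomial over $R$. The number of variables is part of the input, so
identity testing for ordinary skew circuits is a special case. Several instances
$P_1,\dots,P_l$ can be merged into the single instance $\sum_iy^iP_i$, where $y$
is a new variable.

\begin{theorem}[\cite{KLpow}]\label{thm-pit}
$\PIT(\Z)$ and, for every prime $p$, $\PIT(\F_p)$ are in $\coRNC^2$.
\end{theorem}

\begin{lemma}\label{lem-subst}
Suppose we are given a dag with nodes $s,t$ and, for every edge $e$, an
$(r\times r)$-matrix $M_e$ whose entries are given by PBPs. Then PBPs for the
entries of $\sum M_{e_1}\cdots M_{e_l}$, summed over all paths $e_1\cdots e_l$ from
$s$ to $t$, can be computed in logspace.
\end{lemma}

\begin{proof}
Replace each node $v$ by nodes $(v,1),\dots,(v,r)$. For each edge $e$ from $u$ to
$v$ and all $i,j$, insert the PBP for $M_e[i,j]$ from $(u,i)$ to $(v,j)$. Entry
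$(i,j)$ is computed between $(s,i)$ and $(t,j)$.
\qed
\end{proof}
If the dag is a single path, the lemma yields iterated matrix products. For an
integer polynomial $f$, we write $\|f\|$ for the sum of the absolute values of
its coefficients.

\section{Complexity classes}

Following Cook \cite{Coo85}, $\DET$ consists of the languages and functions that
are $\NC^1$-reducible to the integer determinant. It is contained in $\NC^2$ and
closed under composition. It contains all logspace computable functions, among
them integer division and iterated multiplication \cite{HAB02}, and it contains
iterated multiplication of integer matrices. Consequently, for a dag with $N$
nodes whose edges carry explicit integer matrices, the path sum of
Lemma~\ref{lem-subst} is computable in $\DET$. Indeed, it is a block of
$\sum_{i<N}M^i$, where $M$ is the block adjacency matrix.

We write $L\le_{\DET}K$ if a function in $\DET$ maps each instance of $L$ either to
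the correct answer or to an equivalent instance of $K$. The class $\coRNC^2$ is
closed under these reductions and under intersection. A language is in
$\DET/\poly$ if it can be decided in $\DET$ with the help of a polynomially long
advice string that depends only on the input length. Such a language has
non-uniform $\NC^2$ circuits. All classes without ``$/\poly$'' are
logspace-uniform unless stated otherwise.

Let $\#\mathsf L$ be the class of functions that count the accepting computations
of a nondeterministic logspace machine. For $f,f'\in\#\mathsf L$, the languages
$\{w\mid f(w)=f'(w)\}$ form $\CL$, and the languages
$\{w\mid f(w)\equiv0\bmod p\}$ form $\coMod{p}$. Both classes lie in $\DET$. For
prime $p$, the class $\coMod{p}$ is closed under intersection \cite{BDHM92}.

\section{Matrices and groups}

By \emph{triangular} we mean upper triangular, and $\UT_d(R)$ is the group of
triangular $(d\times d)$-matrices over $R$ with all diagonal entries $1$. A group
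is \emph{linear} if it embeds into $\GL_d(F)$ for some $d$ and some field $F$. It
\emph{virtually} has a property if a subgroup of finite index has it. Finite
index subgroups of f.g.\ groups are f.g. We use the following known results.
\begin{description}
\item[(G1)] A solvable subgroup of $\GL_d(F)$ has a normal subgroup of finite
index that is conjugate, over the algebraic closure of $F$, to a group of
triangular matrices (Mal'cev; see \cite[Theorem~3.6]{Weh73}).
\item[(G2)] A f.g.\ linear group is virtually solvable or contains a free group of
rank two \cite{Tit72}. In characteristic zero it is virtually torsion-free
(Selberg; see \cite{Weh73}).
\item[(G3)] Polycyclic groups are linear (Auslander, Swan; see \cite{Weh73}).
Every f.g.\ metabelian group embeds into a finite direct product of linear groups
\cite{Weh80}.
\item[(G4)] A f.g.\ nilpotent group is residually finite, its elements of finite
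order form a finite normal subgroup, and each of its nontrivial normal subgroups
meets the center nontrivially. A finite nilpotent group is the direct product of
its Sylow subgroups, and a finite $p$-group embeds into some $\UT_d(\F_p)$; see
\cite{Rob96}.
\end{description}
Let $F$ be a finitely generated field and $x=(x_1,\dots,x_k)$ a transcendence
basis over its prime field. Put $\Lambda=\Z[x]$ in characteristic zero and
$\Lambda=\F_p[x]$ in characteristic $p$.

\begin{lemma}\label{lem-order}
There are $\Lambda$-linearly independent elements $b_1=1,b_2,\dots,b_r$ of $F$ such
that $\cO=\sum_i\Lambda b_i$ is a subring of $F$, and for every $\eta\in F$ there
is $0\ne g\in\Lambda$ with $g\eta\in\cO$.
\end{lemma}

\begin{proof}
The field $F$ has finite degree over the fraction field of $\Lambda$. Take a basis
$1,b_2',\dots,b_r'$ and a common denominator $h\in\Lambda$ of the coordinates of
all products $b_i'b_j'$. Then $b_i=hb_i'$ for $i\ge2$ has the required properties.
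\qed
\end{proof}
For $\eta\in\cO$ define $\rho(\eta)\in\Lambda^{r\times r}$ by
$\eta b_i=\sum_j\rho(\eta)[i,j]\,b_j$. The map $\rho$ is an injective homomorphism
of $\Lambda$-algebras.

\section{Straight-line programs and the compressed word problem}

Let $\Sigma$ be a finite generating set of $G$ that contains $1$ and is closed
under inverses. A \emph{straight-line program} (SLP) $\cG$ over $G$ is a list of
variables, one of which is the start variable $S$. Each variable $A$ has a
right-hand side $\rhs(A)$. This is a letter $a\in\Sigma$ or a product $BC$ of two
earlier variables. Thus $A$ derives a word $\val(A)\in\Sigma^*$, which we also read
as an element of $G$. The problem $\CWP(G)$ asks whether $\val(\cG):=\val(S)$ equals
$1$ in $G$. The \emph{size} of $\cG$ is the length $n$ of its binary encoding, and
$|\val(A)|\le2^n$ for all $A$.

Longer right-hand sides, inverses of variables and powers with binary exponents
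can be eliminated in logspace. If $H$ is a f.g.\ subgroup of $G$, then $\CWP(H)$ is
logspace reducible to $\CWP(G)$; in particular the choice of $\Sigma$ is
immaterial. The number $|\val(A)|_a$ of occurrences of $a$ in $\val(A)$ counts
paths in the dag of $\cG$, so these \emph{letter counts} are computable in $\DET$.

\begin{theorem}[\cite{BMPT97,KL15}]\label{thm-known}
If $G$ is finite solvable or f.g.\ nilpotent, then $\CWP(G)\in\DET$. If $G\ne1$ is
f.g., nilpotent and torsion-free, then $\CWP(G)$ is $\CL$-complete.
\end{theorem}
The next lemma is implicit in \cite{KL15}.

\begin{lemma}\label{lem-index}
Let $G$ be f.g.\ and let $H$ be a normal subgroup such that $G/H$ is finite and
solvable. Then $\CWP(G)\le_{\DET}\CWP(H)$.
\end{lemma}

\begin{proof}
Fix coset representatives, with $1$ representing $H$, and write $\overline g$ for
the representative of $gH$. By Theorem~\ref{thm-known}, applied to $G/H$, all
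$\overline{\val(A)}$ can be computed in $\DET$. Reject if $\overline{\val(S)}\ne1$.
Otherwise introduce, for each representative $u$ and each variable $A$, a
variable $[u,A]$ for the element
$u\,\val(A)\,(\overline{u\,\val(A)})^{-1}$ of $H$. If $\rhs(A)$ is a letter, this
is one of finitely many fixed elements. If $\rhs(A)=BC$, it equals
$[u,B]\,[\overline{u\,\val(B)},C]$. Take $[1,S]$ as the start variable.
\qed
\end{proof}

\section{The compressed word problem for solvable linear groups}
\label{sec-solvable}

We now prove our main theorem.

\begin{theorem}\label{thm-main}
For every f.g.\ solvable linear group $G$ we have $\CWP(G)\in\DET/\poly$. More
precisely, there are a language $K\in\DET$ and a randomized polynomial time
algorithm that, on input $1^n$, outputs a string $\alpha$ with the following
properties.
\begin{enumerate}
\item For every possible output $\alpha$, we have $(\cG,\alpha)\in K$ for all SLPs
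$\cG$ of size at most $n$ with $\val(\cG)=1$ in $G$.
\item With probability at least $1-2^{-n}$, we have $(\cG,\alpha)\notin K$
simultaneously for all SLPs $\cG$ of size at most $n$ with $\val(\cG)\ne1$ in $G$.
\end{enumerate}
\end{theorem}
By (G1) and Lemma~\ref{lem-index}, we may assume that $G$ consists of triangular
$(d\times d)$-matrices. The reduction enlarges the input only polynomially, and we
use the advice for the larger size.

The first step removes the unbounded nesting of multiplications from the input.
For $a\in\Sigma$ let $Z_a$ be the triangular matrix whose entries are
indeterminates $z_{a,i,j}$ ($1\le i\le j\le d$). We call $z_{a,i,j}$
\emph{diagonal} if $i=j$. For a word $w=a_1\cdots a_l$ put
$Z_w=Z_{a_1}\cdots Z_{a_l}$, and abbreviate $Z_{\val(A)}$ by $Z_A$.

\begin{lemma}\label{lem-triangular}
Fix $d$ and $\Sigma$. From an SLP of size $n$ and its letter counts one can compute
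in logspace PBPs for all entries of all matrices $Z_A$. Each label is a single
non-diagonal indeterminate or a monomial in the diagonal indeterminates with
exponents at most $2^n$. If the diagonal indeterminates are set to $1$, the letter
counts are not needed.
\end{lemma}

\begin{proof}
We use induction on $j-i$. The entry
\[
  Z_A[i,i]=\prod_{a\in\Sigma}z_{a,i,i}^{\,|\val(A)|_a}
\]
is a single monomial, and this is the only place where letter counts occur. Let
$i<j$. If $\rhs(A)=BC$, then
\begin{equation}\label{eq-rec}
  Z_A[i,j]=Z_B[i,i]\,Z_C[i,j]+Z_C[j,j]\,Z_B[i,j]
           +\sum_{i<l<j}Z_B[i,l]\,Z_C[l,j].
\end{equation}
Build a dag with a node $t$ and a node $v_A$ for each variable $A$.
\begin{itemize}
\item If $\rhs(A)=a$, add an edge $v_A\to t$ with label $z_{a,i,j}$.
\item If $\rhs(A)=BC$, add an edge $v_A\to v_C$ labelled with the monomial
$Z_B[i,i]$ and an edge $v_A\to v_B$ labelled with the monomial $Z_C[j,j]$. For each
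$l$ with $i<l<j$, insert from $v_A$ to $t$ the series composition of the PBPs for
$Z_B[i,l]$ and $Z_C[l,j]$. These are available by induction.
\end{itemize}
By \eqref{eq-rec} and induction along the SLP, the path sum from $v_A$ to $t$ is
$Z_A[i,j]$. Passing from one superdiagonal to the next is a logspace computation
that multiplies the number of edges by $O(dn)$, and there are only $d-1$ such steps.
\qed
\end{proof}
Let $F$ be the field generated by the entries of the matrices in $\Sigma$, and take
$\Lambda$, $\cO$ and $\rho$ as in and after Lemma~\ref{lem-order}. Fix
$0\ne g\in\Lambda$ such that $ga$ has entries in $\cO$ for all $a\in\Sigma$. Add an
indeterminate $z_0$, and let $\theta$ be the ring homomorphism into $\cO$ with
\[
  \theta(z_0)=g,\qquad\theta(z_{a,i,j})=g\cdot a[i,j].
\]
For $w=\val(\cG)$ and $i\le j$ let $P_{i,j}$ be the entry $(i,j)$ of
$Z_w-z_0^{|w|}\,\Id$. By Lemma~\ref{lem-triangular}, PBPs for the $P_{i,j}$ can be
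computed from $\cG$ in $\DET$. The elements $\theta(P_{i,j})$ are the entries of the
triangular matrix $g^{|w|}(w-\Id)$. Hence
\begin{equation}\label{eq-test}
  \val(\cG)=1\text{ in }G\iff\theta(P_{i,j})=0\text{ for all }i\le j.
\end{equation}
The point $\theta$ at which we must evaluate does not depend on the input.
Therefore its large powers can be prepared in advance, once they are mapped to a
suitable finite ring. The next lemma provides this ring.

\begin{lemma}\label{lem-special}
Fix $\Lambda$ and a constant $c\ge1$. There is a randomized polynomial time
algorithm that, on input $1^n$, outputs numbers $m,\ell$ and the images of
$x_1,\dots,x_k$ under a ring homomorphism $\varphi:\Lambda\to\Z_m^{\ell\times\ell}$
with the following property. If $0\ne f\in\Lambda$ has total degree at most $c2^n$
and, in characteristic zero, $\|f\|\le2^{c2^n}$, then
$\Pr[\varphi(f)=0]\le2^{-2n-1}$.
\end{lemma}

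\begin{proof}
Put $L=4n+c'$, with a constant $c'\ge2$ so large that for all $n$
\[
  c2^{n-L}\le2^{-2n-2}\qquad\text{and}\qquad c2^n(L+1)\le\frac{2^L}{4L}.
\]
In characteristic $p$, construct $\F_{p^L}$ in polynomial time \cite{Sho90} and
represent it by $(L\times L)$-matrices over $\F_p$. So $m=p$ and $\ell=L$. Choose
the $\varphi(x_i)$ independently and uniformly from a fixed set of $2^L$ field
elements. The Schwartz--Zippel lemma gives $\Pr[\varphi(f)=0]\le c2^{n-L}$.

In characteristic zero let $\ell=1$ and $J=4L(2n+2)$. Choose
$\xi_1,\dots,\xi_k,m_1,\dots,m_J$ independently and uniformly from
$\{1,\dots,2^L\}$. Put $m=2m_1\cdots m_J$ and $\varphi(x_i)=\xi_i\bmod m$. Again
$f(\xi)=0$ with probability at most $2^{-2n-2}$. Suppose that $f(\xi)\ne0$. Since
$|f(\xi)|\le2^{c2^n(L+1)}$, this number has at most $2^L/(4L)$ prime divisors. By
Chebyshev's bound there are at least $2^L/(2L)$ primes up to $2^L$. So each $m_i$
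is a prime not dividing $f(\xi)$ with probability at least $1/(4L)$. If this happens
for some $i$, then $m\nmid f(\xi)$. It happens for no $i$ with probability at most
$(1-1/(4L))^J\le2^{-2n-2}$.
\qed
\end{proof}

\noindent{\it Proof of Theorem~\ref{thm-main}.}
Let $w=a_1\cdots a_l$ with $l\le2^n$. Applying $\rho$ to each entry turns $ga$ into
a fixed $(dr\times dr)$-matrix $M_a$ over $\Lambda$. The matrices
$\rho(\theta(P_{i,j}))$ are blocks of $M_{a_1}\cdots M_{a_l}-g^l\,\Id$. Hence there
is a constant $c$, independent of $n$ and $w$, such that all their entries have
degree at most $c2^n$ and, in characteristic zero, norm at most $2^{c2^n}$.

\emph{The advice.} Run Lemma~\ref{lem-special} with this $c$. Let
$\psi:\cO\to\Z_m^{r\ell\times r\ell}$ be the ring homomorphism that applies $\rho$
and then applies $\varphi$ to each entry. The string $\alpha$ consists of $m$ and
the matrices
\[
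  T_{z,\nu}=\psi(\theta(z))^{2^\nu}\qquad(0\le\nu\le n),
\]
where $z$ ranges over the constantly many indeterminates $z_0$ and $z_{a,i,j}$.
Repeated squaring computes them in polynomial time. We store them as integer
matrices with entries in $\{0,\dots,m-1\}$.

\emph{The language $K$.} Given $\cG$ and $\alpha$, proceed as follows.
\begin{enumerate}
\item Compute PBPs for the $P_{i,j}$. Their labels have the form
$\pm\prod_zz^{e_z}$ with $e_z\le2^n$.
\item Replace each such label by the integer matrix
$\pm\prod_z\prod_\nu T_{z,\nu}$, where $\nu$ runs over the positions of the ones
in the binary expansion of $e_z$.
\item Compute the path sums of the resulting dags over $\Z$. Accept if all their
entries are divisible by $m$.
\end{enumerate}
Each of the three steps is in $\DET$, so $K\in\DET$. Modulo $m$, the path sums
equal $\psi(\theta(P_{i,j}))$.

If $\val(\cG)=1$, then $K$ accepts by \eqref{eq-test}, whatever the random choices
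were. If $\val(\cG)\ne1$, then by \eqref{eq-test} and the injectivity of $\rho$ some
$\rho(\theta(P_{i,j}))$ has a nonzero entry $f$. Acceptance implies $\varphi(f)=0$,
which has probability at most $2^{-2n-1}$. There are fewer than $2^{n+1}$ SLPs of
size at most $n$, so the union bound gives the second property. In particular, a
correct advice string exists for every $n$.
\qed

\begin{corollary}\label{cor-meta}
Let $G$ be a f.g.\ solvable linear group, a polycyclic group or a f.g.\ metabelian
group. Then $\CWP(G)\in\DET/\poly$. If some language in
$\mathsf{DTIME}(2^{O(n)})$ has circuit complexity $2^{\Omega(n)}$, then $\CWP(G)$
is in $\Ptime$-uniform $\NC^2$.
\end{corollary}

\begin{proof}
By (G3), $G$ embeds into a finite product of linear groups. Its projections to the
factors are f.g.\ solvable linear groups, and we apply Theorem~\ref{thm-main} to
each of them. Under the hardness assumption, one can compute from $1^s$ in
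polynomial time a list of strings such that every circuit of size $s$ that accepts
at least half of its inputs accepts a member of the list \cite{IW97}. For a fixed
SLP with value $\ne1$, the random strings that lead to rejection are recognized by
a circuit of polynomial size. So it suffices to generate one advice string from
each member of the list and to accept if $K$ accepts with all of them.
\qed
\end{proof}
Corollary~\ref{cor-meta} does not extend to all solvable groups of derived length
three, unless $\mathsf{NP}\subseteq\Ptime/\poly$. Indeed, $\CWP(Q\wr\Z)$ is
$\mathsf{coNP}$-hard for every finite non-abelian group $Q$
\cite[Theorem~4.21]{Loh14}, for instance for $Q=S_3$.

\section{Uniform algorithms}\label{sec-uniform}

In characteristic zero, the only sequential part of the above algorithm is the
computation of the $T_{z,\nu}$. It is a form of modular powering, which is not known
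to be in $\NC$ \cite[Problem~B.5.6]{GHR95}. In positive characteristic we can avoid it.

\begin{theorem}\label{thm-charp}
Let $G$ be a f.g.\ solvable linear group over a field of characteristic $p>0$. Then
$\CWP(G)\le_{\DET}\PIT(\F_p)$. In particular, $\CWP(G)\in\coRNC^2$.
\end{theorem}
We may again assume that $G$ is triangular, and we keep the notation of
Section~\ref{sec-solvable}. The key is that large powers of a fixed algebraic
function have small PBPs.

\begin{lemma}\label{lem-frob}
Let $\Lambda=\F_p[x]$ and fix $\eta\in\cO$. From a binary number $e$ one can compute
in $\DET$ PBPs that compute, over $\F_p$, the entries of $\rho(\eta^e)$.
\end{lemma}

\begin{proof}
Write $x^q$ for $(x_1^q,\dots,x_k^q)$. Define the fixed matrix
$\Phi(x)\in\Lambda^{r\times r}$ by $b_i^p=\sum_j\Phi[i,j]\,b_j$. If
$\zeta=\sum_iv_i(x)b_i$, then $\zeta^p=\sum_iv_i(x^p)\,b_i^p$. So the coordinate row
vector of $\zeta^p$ is $v(x^p)\Phi(x)$. Let $u(x)$ be the coordinate vector of
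$\eta$. By induction on $\nu$, the coordinate vector of $\eta^{p^\nu}$ is
\[
  u^{(\nu)}=u(x^{p^\nu})\,\Phi(x^{p^{\nu-1}})\cdots\Phi(x^p)\,\Phi(x).
\]
Every entry of every factor is a sum of constantly many terms whose exponents have
$O(\nu+1)$ bits. Lemma~\ref{lem-subst} therefore yields PBPs for $u^{(\nu)}$, and
hence for the entries of $\rho(\eta^{p^\nu})=\sum_iu^{(\nu)}_i\rho(b_i)$. Finally,
write $e=\sum_\nu e_\nu p^\nu$ with $0\le e_\nu<p$, and apply Lemma~\ref{lem-subst}
to the product $\rho(\eta^e)=\prod_\nu\rho(\eta^{p^\nu})^{e_\nu}$, which has
$O(\log(e+2))$ factors.
\qed
\end{proof}

\noindent{\it Proof of Theorem~\ref{thm-charp}.}
Compute the PBPs for the $P_{i,j}$. Replace each label $\pm\prod_zz^{e_z}$ by the
matrix $\pm\prod_z\rho(\theta(z)^{e_z})$. Lemmas~\ref{lem-frob} and~\ref{lem-subst}
provide PBPs for its entries. Another application of Lemma~\ref{lem-subst} gives
PBPs for the entries of all $\rho(\theta(P_{i,j}))$. By \eqref{eq-test}, these all
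vanish in $\F_p[x]$ if and only if $\val(\cG)=1$. Merge them into one instance. The
last assertion follows from Theorem~\ref{thm-pit}.
\qed

\medskip\noindent
A similar reduction exists in characteristic zero if the eigenvalues are monomials.

\begin{proposition}\label{prop-monomial}
Let $G$ be a f.g.\ group of triangular matrices in characteristic zero. Suppose that
all diagonal entries lie in the multiplicative group generated by algebraically
independent elements $x_1,\dots,x_l$. Then $\CWP(G)\le_{\DET}\PIT(\Z)$.
\end{proposition}

\begin{proof}
Adjoin $x_1,\dots,x_l$ to $F$ and extend them to the transcendence basis $x$. Choose
$0\ne h\in\Lambda$ such that $ha$ has entries in $\cO$ for all $a\in\Sigma$.
Conjugation by $\mathrm{diag}(1,h,\dots,h^{d-1})$ multiplies entry $(i,j)$ by
$h^{j-i}$. After it, all off-diagonal entries of the generators lie in $\cO$, so we
can take for $g$ a power of $x_1\cdots x_l$. Then $\theta$ maps $z_0$ and the diagonal
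indeterminates to monomials in $x$. By Lemma~\ref{lem-triangular}, $\rho\circ\theta$
maps each label to a term times $\Id$ or to one of finitely many fixed matrices.
Conclude with Lemma~\ref{lem-subst} and \eqref{eq-test}.
\qed
\end{proof}

\begin{corollary}\label{cor-torsion}
If $G$ is f.g.\ metabelian and $[G,G]$ is a torsion group, then
$\CWP(G)\in\coRNC^2$. The same bound holds for $A\wr\Z^l$, for every f.g.\ abelian
group $A$.
\end{corollary}

\begin{proof}
By (G3) we may assume that $G$ is linear. In positive characteristic use
Theorem~\ref{thm-charp}. In characteristic zero, (G2) gives a torsion-free normal
subgroup $H$ of finite index. It is abelian, since $[H,H]\subseteq H\cap[G,G]=1$. So
$\CWP(G)\in\DET$ by Lemma~\ref{lem-index} and Theorem~\ref{thm-known}. The group
$A\wr\Z^l$ embeds into a finite product of groups $\Z_m\wr\Z^l$ and $\Z\wr\Z^l$. The
former are covered by the first statement and the latter by \cite{KLpow}.
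\qed
\end{proof}

\section{The compressed word problem for nilpotent groups}\label{sec-nilpotent}

For a f.g.\ nilpotent group $G\ne1$, let $\pi$ be the finite set of primes that occur
as orders of elements of $G$. Let $\mathsf C(G)\subseteq\DET$ be the class of all
languages
\[
  L_0\cap\bigcap_{p\in\pi}L_p\qquad\text{with }L_0\in\CL\text{ and }L_p\in\coMod{p},
\]
where $L_0$ is omitted if $G$ is finite.

\begin{theorem}\label{thm-nilpotent}
For every f.g.\ nilpotent group $G\ne1$, the problem $\CWP(G)$ is complete for
$\mathsf C(G)$ under logspace reductions.
\end{theorem}
The torsion-free case is from \cite{KL15}, and we use it below. We also claim no
novelty for finite $G$; compare \cite{BMPT97,Koe17}.

\begin{proof}
Let $T$ be the torsion subgroup. By (G4) there is a homomorphism from $G$ onto a
finite nilpotent group $Q$ that is injective on $T$. The image of $T$ lies in the
product of the Sylow subgroups $Q_p$ with $p\in\pi$. So $G$ embeds into
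$G/T\times\prod_{p\in\pi}Q_p$. The factor $G/T$ is torsion-free, and it is trivial if
$G$ is finite. Its compressed word problem is in $\CL$ by Theorem~\ref{thm-known}.

Embed $Q_p$ into $\UT_d(\F_p)$. Apply Lemma~\ref{lem-triangular} with the diagonal
indeterminates set to $1$, and replace the other indeterminates by the entries of
the generators, taken from $\{0,\dots,p-1\}$. In logspace we obtain dags with
bounded nonnegative integer weights. Their path sums are $\#\mathsf L$ functions, and
modulo $p$ they are the entries of $\val(\cG)$ above the diagonal. As $\coMod{p}$ is
closed under intersection, it contains $\CWP(Q_p)$. This proves the upper bound.

For $p\in\pi$, the Sylow $p$-subgroup of $T$ is normal in $G$, so by (G4) it contains
an element of order $p$ that is central in $G$. If $G$ is infinite, it also has an
element of infinite order. These elements generate $\Z\times\prod_{p\in\pi}\Z_p$,
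without the factor $\Z$ if $G$ is finite. Now $L_0$ reduces to $\CWP(\Z)$ by
Theorem~\ref{thm-known}. Each $L_p$ reduces to $\CWP(\Z_p)$, because an SLP over a
cyclic group can count the accepting paths in a configuration dag. Concatenate the
SLPs produced by these reductions.
\qed
\end{proof}

\section{Lower bounds}\label{sec-lower}

The following theorem extends the lower bound of \cite{KL15}, proved there for
certain groups of $(2\times2)$-matrices, to all solvable linear groups outside the
reach of Theorem~\ref{thm-known} and Lemma~\ref{lem-index}.

\begin{theorem}\label{thm-hard}
Let $G$ be a f.g.\ solvable linear group that is not virtually nilpotent. Let $R=\Z$
if the field has characteristic zero, and $R=\F_p$ if it has characteristic $p$.
Then $\PIT(R)$ is logspace reducible to $\CWP(G)$.
\end{theorem}
As in \cite{KL15}, we simulate multiplication by conjugation. The new difficulty is
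that the unitriangular part of $G$ need not be abelian. A zero polynomial may then
leave an error term, which we shall remove by iterated commutators.

By (G1) we may pass to a subgroup of finite index and assume that $G$ is triangular.
For $1\le l\le d$ let $U_l$ be the set of unitriangular $u\in G$ with $u[i,j]=0$
whenever $0<j-i<l$. These are normal subgroups, $[G,G]\subseteq U_1$, and $U_d=1$. For
$1\le i\le d-l$ define homomorphisms
\begin{align*}
  \sigma_{i,l}&:U_l\to(F,+), & \sigma_{i,l}(u)&=u[i,i+l],\\
  \chi_{i,l}&:G\to F^\times, & \chi_{i,l}(\tau)&=\tau[i,i]/\tau[i+l,i+l].
\end{align*}
For $l<d$ we have $U_{l+1}=\bigcap_i\ker\sigma_{i,l}$. For $u\in U_l$ and $\tau\in G$,
matrix multiplication gives
\begin{equation}\label{eq-conj}
  \sigma_{i,l}(\tau u\tau^{-1})=\chi_{i,l}(\tau)\,\sigma_{i,l}(u).
\end{equation}
Put $\kappa_\tau(u)=\tau u\tau^{-1}u^{-1}$. Then $\kappa_\tau$ maps $U_l$ into itself, and
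\begin{equation}\label{eq-comm}
  \sigma_{i,l}(\kappa_\tau(u))=(\chi_{i,l}(\tau)-1)\,\sigma_{i,l}(u).
\end{equation}

\begin{lemma}\label{lem-pair}
There are $\mu<d$, an index $i_0$, and elements $u_0\in U_\mu$ and $\tau\in G$ such that
$\sigma_{i_0,\mu}(u_0)\ne0$, the element $\lambda=\chi_{i_0,\mu}(\tau)$ has infinite
multiplicative order, and the $d$-fold iterate $\kappa_\tau^d$ maps $U_{\mu+1}$ to $1$.
\end{lemma}

\begin{proof}
Call $(i,l)$ \emph{occupied} if $\sigma_{i,l}$ is not identically zero. Suppose that
$\chi_{i,l}(G)$ is finite for all occupied pairs. Then the intersection $G_0$ of the
kernels of these $\chi_{i,l}$ has finite index. By \eqref{eq-comm},
$[G_0,U_l]\subseteq U_{l+1}$ for all $l<d$. Together with $[G_0,G_0]\subseteq U_1$ this
makes $G_0$ nilpotent, a contradiction.

So choose an occupied pair $(i_0,\mu)$ with $\chi_{i_0,\mu}(G)$ infinite and $\mu$
maximal, and choose $u_0\in U_\mu$ with $\sigma_{i_0,\mu}(u_0)\ne0$. Let $G_1$ be the
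intersection of the kernels of the $\chi_{i,l}$ over all occupied pairs with $l>\mu$.
It has finite index. Thus $\chi_{i_0,\mu}(G_1)$ is an infinite f.g.\ abelian group, and
some $\tau\in G_1$ is mapped to an element of infinite order. By \eqref{eq-comm},
$\kappa_\tau(U_l)\subseteq U_{l+1}$ for $\mu<l<d$.
\qed
\end{proof}

\noindent{\it Proof of Theorem~\ref{thm-hard}.}
Take a PBP whose encoding has length $n$. The degree of its polynomial in each variable
is less than $n2^n\le2^{2n}$. Substituting $y^{2^{2n(i-1)}}$ for the $i$-th variable
therefore keeps distinct monomials distinct. We obtain a univariate PBP with labels
$c_ey^{n_e}$ and value $P\in\Z[y]$, and we must decide whether $P=0$ over $R$. Since a
path is determined by its set of edges, $\|P\|\le\prod_e(1+|c_e|)\le2^n$.

We first choose $N=O(n)$ such that
\begin{equation}\label{eq-root}
  P\ne0\text{ over }R\implies P(\lambda^N)\ne0.
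\end{equation}
If $\lambda$ is transcendental over the prime field, take $N=1$. This is always the case
in characteristic $p$, as $\lambda$ has infinite order. Otherwise $\lambda$ is a nonzero
algebraic number and not a root of unity. Its absolute logarithmic height then satisfies
$h(\lambda)>0$ by Kronecker's theorem, and $h(\lambda^N)=Nh(\lambda)$. Every root $\beta$
of a nonzero $P\in\Z[y]$ satisfies $h(\beta)\le\log M(P)\le\log\|P\|$, where $M$ is the
Mahler measure; see \cite[Chapter~1]{BG06} for these facts. So $N=cn$ works for any
integer constant $c$ with $c\,h(\lambda)>\log2$.

Delete the edges leaving the target node $t$; this does not change $P$. Define an SLP
with a variable $X_v$ for each node $v$ by $X_t=u_0$ and, for $v\ne t$,
\begin{equation}\label{eq-slp}
  X_v=\prod_{e:\,v\to v'}\tau^{Nn_e}\,X_{v'}^{\,c_e}\,\tau^{-Nn_e},
\end{equation}
where the factors are taken in any order. All $X_v$ evaluate into $U_\mu$. Let $P_v$ be
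the path sum from $v$ to $t$. Induction and \eqref{eq-conj} show that, for all $i$,
\[
  \sigma_{i,\mu}(X_v)=P_v\big(\chi_{i,\mu}(\tau)^N\big)\,\sigma_{i,\mu}(u_0).
\]
The reduction outputs an SLP for $Y=\kappa_\tau^d(X_s)$, which can be written down in
logspace. If $P=0$ over $R$, then all $\sigma_{i,\mu}(X_s)$ vanish. Hence
$X_s\in U_{\mu+1}$, and $Y=1$ by Lemma~\ref{lem-pair}. If $P\ne0$ over $R$, then
\eqref{eq-comm} and \eqref{eq-root} give
\[
  \sigma_{i_0,\mu}(Y)=(\lambda-1)^d\,P(\lambda^N)\,\sigma_{i_0,\mu}(u_0)\ne0,
\]
so $Y\ne1$.
\qed

\medskip\noindent
We can also read \eqref{eq-slp} in $\Z_m\wr\Z$, with $N=1$ and the two standard
generators as $u_0$ and $\tau$. Then $X_s=1$ if and only if $P=0$ over $\Z_m$. By
Corollary~\ref{cor-torsion}, $\PIT(\Z_m)\in\coRNC^2$ for every fixed $m\ge2$. This extends
Theorem~\ref{thm-pit} to composite moduli.

The remaining case is an instance of Barrington's commutator technique \cite{Bar89}, in
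the form developed for infinite groups in \cite{BFLW22}. We give the short argument, but
do not regard it as new.

\begin{proposition}\label{prop-phard}
If a f.g.\ linear group $G$ is not solvable, then $\CWP(G)$ is $\Ptime$-hard.
\end{proposition}

\begin{proof}
Some subgroup $H$ of $G$ maps onto a finite perfect group $Q\ne1$. Indeed, by (G2) either
$G$ contains a free group of rank two, which maps onto $A_5$, or $G$ has a solvable normal
subgroup of finite index. In the second case the quotient is not solvable, and we take for
$Q$ the last term of its derived series. For each $q\in Q$ fix a preimage $g_{0,q}\in H$
and a factorization $q=\prod_j[q_j',q_j'']$ into commutators. Put
$g_{i+1,q}=\prod_j[g_{i,q_j'},g_{i,q_j''}]$. Then $g_{i,q}$ maps to $q$ for all $i$.

The value problem for layered circuits with binary {\sc and} and {\sc nand} gates is
$\Ptime$-complete. For a gate $v$ in layer $i$ we define SLP variables $X_{v,q}$ that
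evaluate to $g_{i,q}$ if $v$ is true and to $1$ otherwise. In layer $0$ these are
constants. If $v$ lies in layer $i+1$ and has inputs $v',v''$, let
$W=\prod_j[X_{v',q_j'},X_{v'',q_j''}]$. This is $g_{i+1,q}$ if both inputs are true, and
$1$ otherwise. Put $X_{v,q}=W$ for an {\sc and} gate and $X_{v,q}=g_{i+1,q}W^{-1}$ for a
{\sc nand} gate. For the output gate $v$ and any $q\ne1$, we have $X_{v,q}=1$ if and only
if $v$ is false. The SLP needs $O(1)$ variables per gate and per layer, and it is
computable in logspace.
\qed
\end{proof}
Theorems~\ref{thm-known}, \ref{thm-main}, \ref{thm-charp} and~\ref{thm-hard},
Lemma~\ref{lem-index} and Proposition~\ref{prop-phard} combine to the following
classification.

\begin{corollary}\label{cor-classification}
Let $G$ be a f.g.\ linear group, and let $R$ be $\Z$ or $\F_p$ according to the
characteristic of the field.
\begin{enumerate}
\item If $G$ is solvable and virtually nilpotent, then $\CWP(G)\in\DET$.
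\item If $G$ is solvable and not virtually nilpotent, then $\CWP(G)$ is in $\DET/\poly$
and hard for $\PIT(R)$. In characteristic $p$ it is equivalent to $\PIT(\F_p)$ under
$\le_{\DET}$, and it lies in $\coRNC^2$.
\item If $G$ is not solvable, then $\CWP(G)$ is $\Ptime$-hard.
\end{enumerate}
In particular, if $\Ptime\not\subseteq\NC/\poly$, then $\CWP(G)\in\NC/\poly$ if and only
if $G$ is solvable.
\end{corollary}

\end{document}
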